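# A short proof of north–south dynamics for hyperbolic iwips on geodesic currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Martin's theorem that a hyperbolic fully irreducible automorphism of a free group acts on projectivized geodesic currents with uniform north–south dynamics. We show that growth of length alone forces convergence to the attracting current. A pigeonhole argument then shows that every current either grows or shrinks. The only inputs are the existence of train track maps, the Perron–Frobenius theorem for matrices, and the basic properties of currents.

## 1. Introduction

Let $F_N$ be a free group of rank $N\ge 2$. An element $\varphi\in\mathrm{Out}(F_N)$ is *fully irreducible*, or an *iwip*, if no positive power fixes the conjugacy class of a nontrivial proper free factor. It is *hyperbolic*, or *atoroidal*, if no positive power fixes a nontrivial conjugacy class. A hyperbolic iwip has a stable current $\mu_+$ and an unstable current $\mu_-$, which we construct in Section 3.

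**Theorem.** *Let $\varphi\in \mathrm{Out}(F_N)$ be a hyperbolic iwip. Then $[\mu_+]$ and $[\mu_-]$ are distinct fixed points of $\varphi$ in $\mathbb P\mathrm{Curr}(F_N)$. If $K\subset\mathbb P\mathrm{Curr}(F_N)$ is a compact set not containing $[\mu_-]$, and $U$ is a neighborhood of $[\mu_+]$, then $\varphi^m(K)\subset U$ for all sufficiently large $m$. The same holds for $\varphi^{-1}$, with $\mu_+$ and $\mu_-$ interchanged.*

### Previous proofs

The theorem is due to Martin [M]. Bestvina and Feighn [BF, Proposition 4.10] sketched a proof using a modified version of Martin's "goodness" function. Uyanik [U1] gave two complete proofs.

* The first uses a train track map with at most one indivisible Nielsen path, and the eventual decomposition of iterated paths into legal and Nielsen paths. A case analysis and a study of backward iteration show that each conjugacy class acquires goodness under $\varphi$ or $\varphi^{-1}$. Further estimates turn goodness into convergence.
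* The second uses the limiting $\mathbb R$-trees of $\varphi$, the Kapovich–Lustig intersection form, the description of its zero set, the structure of the dual lamination, and unique ergodicity of substitutions.

Lustig and Uyanik [LU] reorganized the train track proof and extended it to hyperbolic $\varphi$ such that $\varphi^{\pm1}$ have train track representatives. There are further extensions to all atoroidal automorphisms [U2] and to relative currents [Gup, Gue]. These proofs also rely on goodness estimates and the structure of Nielsen paths.

### What is new

The contribution of this paper is the proof, which has two steps.

1. **Growth forces convergence** (Proposition 3). If a positive power of $\varphi$ stretches a current by a large factor, then the image is projectively close to $\mu_+$. There is no hypothesis on goodness, and the proof does not even use bounded cancellation.
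2. **Every current grows or shrinks** (Proposition 4). This follows from three linear inequalities. The main one is proved by pigeonhole, using a single iterate of the train track map.

A current that shrinks under $\varphi$ is obtained from very short currents by applying powers of $\varphi^{-1}$. By the first step it is a multiple of $\mu_-$. Every other current grows, and so converges projectively to $\mu_+$, again by the first step.

The proof uses no Nielsen paths, $\mathbb R$-trees, laminations or ergodic theory. It needs no estimate on illegal turns under backward iteration, and no separate argument for uniformity. It also does not use the theorem that atoroidal automorphisms satisfy the flaring condition [BFH, Br]. For iwips, that theorem is a by-product.

Several ideas are borrowed. The function $G$ below is an unnormalized form of the goodness of [M, BF]. Weighing long legal segments against the loss of illegal turns goes back to [M, BFH]. Proposition 4(c) is a linear counterpart of Martin's dichotomy [U1, Lemma 3.14], with a different proof. Bounded cancellation is due to Cooper [C], and we prove the form we need. Cutting an iterated circuit into pieces of iterated edges is a standard device; see for example [K3, §4].

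## 2. Background

Let $\Gamma$ be a finite connected graph without valence-one vertices, with $\pi_1\Gamma$ identified with $F_N$. All paths are edge paths. We write $|\sigma|$ for the number of edges of $\sigma$ and $\bar\sigma$ for its reverse.

A *circuit* is a nontrivial cyclically reduced closed path, up to rotation. Circuits correspond to nontrivial conjugacy classes, so $\varphi$ acts on them. For a nontrivial reduced path $v$, let $\langle v,\sigma\rangle$ be the number of positions in $\sigma$ at which $v$ or $\bar v$ can be read. Circuits are read periodically. If a reduced path or circuit $\sigma$ is cut into paths $\sigma_1,\dots,\sigma_r$, then

$$0\le \langle v,\sigma\rangle-\sum_{i=1}^r\langle v,\sigma_i\rangle\le r|v|. \tag{1}$$

We use three standard facts.

**Currents** [K1, K2]. A current $\mu$ is determined by its coordinates $\langle v,\mu\rangle\ge0$, the measures of cylinder sets. Convergence of currents is convergence of coordinates. Put $|\mu|=\frac12\sum_{|v|=1}\langle v,\mu\rangle$. The set $\{|\mu|=1\}$ is compact and projects homeomorphically onto $\mathbb P\mathrm{Curr}(F_N)$. In particular, the lengths defined by two different marked graphs agree up to a bounded factor.

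Each circuit $w$ has a counting current $\eta_w$, with $\langle v,\eta_w\rangle=\langle v,w\rangle$. Positive multiples of counting currents are dense. The group $\mathrm{Out}(F_N)$ acts by linear homeomorphisms, and $\varphi\eta_w=\eta_{\varphi w}$.

By density, *a non-strict inequality between continuous linear functions of a current need only be checked on circuits.*

**Train tracks** [BH, Theorem 1.7], [K3, Lemma 2.4]. An iwip $\varphi$ is represented, on some graph $\Gamma$ as above, by a homotopy equivalence $f:\Gamma\to\Gamma$ that sends vertices to vertices and has two properties:

* For every edge $e$ and every $n\ge 0$, the path $f^n(e)$ is nontrivial and reduced.
* Some power of the transition matrix is positive. In particular $|f^n(e)|\to\infty$.

**Perron–Frobenius** [S, Chapter 1]. For such an $f$, the proportion of $f^n(e)$ occupied by an unoriented edge $e'$ converges to a number $\rho(e')>0$ independent of $e$.

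From now on $\varphi$ is a hyperbolic iwip and $f$ is as above. The iterates of a circuit are pairwise distinct, and there are finitely many circuits of each length. Hence

$$|\varphi^n w|\to\infty\quad\text{for every circuit } w. \tag{2}$$

This is the only way in which hyperbolicity is used.

A path $\sigma$ is *legal* if $f^n(\sigma)$ is reduced for all $n\ge0$. Edges are legal, and so are subpaths and $f$-images of legal paths. An *illegal turn* is a reduced two-edge path that is not legal. A reduced path is legal exactly when it contains no illegal turn.

**Lemma 1 (tightening).** *Let a circuit $w=a_1\cdots a_k$ be cut into nontrivial legal paths, with indices read modulo $k$, and let $n\ge0$. Then we can write*

$$f^n(a_i)=x_ib_iy_i,\qquad \varphi^nw=b_1\cdots b_k,$$

*where $x_i,b_i,y_i$ may be trivial. If $b_i$ and $b_{i+1}$ are both nontrivial, then $x_{i+1}=\bar y_i$, and this path depends only on $n$ and the pair $(a_i,a_{i+1})$.*

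*Proof.* Reduce the cyclic path $f^n(a_1)\cdots f^n(a_k)$ by deleting adjacent pairs $e\bar e$ one at a time. Each $f^n(a_i)$ is reduced, so it loses edges only from its ends. Let $b_i$ be what remains of it.

If $b_i$ and $b_{i+1}$ are nontrivial, then $y_i$ and $x_{i+1}$ have cancelled against each other, and $b_ib_{i+1}$ is reduced. So $x_{i+1}=\bar y_i$ is the longest common initial segment of $f^n(\bar a_i)$ and $f^n(a_{i+1})$. ∎

## 3. Growth forces convergence

The next lemma is classical. We include a proof for completeness.

**Lemma 2.** *For every nontrivial reduced path $v$, the limit*

$$\theta_v=\lim_{n\to\infty}\frac{\langle v,f^n(e)\rangle}{|f^n(e)|}\in[0,1]$$

*exists and does not depend on the edge $e$.*

*Proof.* Fix $m$. Put $\alpha=\sum\rho(e')\langle v,f^m(e')\rangle$ and $\beta=\sum\rho(e')|f^m(e')|$, summing over unoriented edges. Cut $f^{m+n}(e)$ into the $f^m$-images of the edges of $f^n(e)$. Apply (1), divide by $|f^n(e)|$, and let $n\to\infty$.

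This shows that, for every $e$, all limit points of the sequence in the statement lie in the interval $[\alpha/\beta,(\alpha+|v|)/\beta]$. The length of this interval tends to $0$ as $m\to\infty$. ∎

**Proposition 3.** *There is a current $\mu_+$ with $|\mu_+|=1$ and $\langle v,\mu_+\rangle=\theta_v$ for all $v$. For any nonzero currents $\nu_j$ and any integers $n_j\ge0$,*

$$\frac{|\varphi^{n_j}\nu_j|}{|\nu_j|}\to\infty\quad\Longrightarrow\quad[\varphi^{n_j}\nu_j]\to[\mu_+].$$

*Proof.* Fix $v$ and $\varepsilon>0$. For a path, circuit or current $\sigma$, put $D(\sigma)=\langle v,\sigma\rangle-\theta_v|\sigma|$. By Lemma 2 there is an $m$ such that

$$|D(f^m(e))|+|v|\le\varepsilon|f^m(e)|\quad\text{for every oriented edge }e.$$

Call these paths $f^m(e)$ *tiles*, and let $T$ be their greatest length.

For $n\ge m$, the path $f^n(e)$ is a concatenation of tiles. For $n<m$, it has at most $T$ edges. So every subpath of every $f^n(e)$ can be cut into tiles and at most $2T$ single edges.

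Let $w$ be a circuit, and apply Lemma 1 with the edges of $w$ as the $a_i$. It follows that $\varphi^nw$ can be cut into tiles and at most $2T|w|$ single edges. By (1), $|D(\varphi^nw)|$ is at most the sum of $|D(\sigma)|+|v|$ over these pieces $\sigma$. With $C=2T(1+|v|)$, we therefore have

$$|D(\varphi^n\mu)|\le\varepsilon|\varphi^n\mu|+C|\mu|\qquad\text{for all }n\ge0, \tag{3}$$

first for counting currents $\mu$, and then for all currents by density.

Now suppose $|\varphi^{n_j}\nu_j|/|\nu_j|\to\infty$. Apply (3) to $\nu_j$ and divide by $|\varphi^{n_j}\nu_j|$. Since $\varepsilon$ is arbitrary,

$$\frac{\langle v,\varphi^{n_j}\nu_j\rangle}{|\varphi^{n_j}\nu_j|}\to\theta_v\quad\text{for every }v.$$

Such sequences exist by (2). By compactness, the $\theta_v$ are therefore the coordinates of a current $\mu_+$ of length $1$, and the proposition follows. ∎

By (2) and Proposition 3, $[\mu_+]=\lim_n[\varphi^n\eta_w]$ for every circuit $w$. Hence $[\mu_+]$ is fixed by $\varphi$, is independent of $f$, and is unchanged when $\varphi$ is replaced by a positive power. In particular, it is the class of the stable current defined in [U1, Lemma 3.7].

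The unstable current $\mu_-$ is defined as the stable current of the hyperbolic iwip $\varphi^{-1}$.

## 4. Every current grows or shrinks

We first fix some constants. Choose $p\ge1$ with $|f^p(e)|\ge2$ for every edge $e$. Let $h$ be a lift of $f^p$ to the universal cover $\tilde\Gamma$. There is an integer $B\ge1$ such that

$$\text{edges of $\tilde\Gamma$ at distance at least $B$ have disjoint $h$-images.} \tag{4}$$

Indeed, $h(gx)=\Phi(g)h(x)$ for an automorphism $\Phi$ of the deck group. So for any two edges $e,e'$ of $\tilde\Gamma$, the compact sets $h(e)$ and $h(ge')=\Phi(g)h(e')$ meet for only finitely many $g$. There are finitely many orbits of edges, and (4) follows.

Put $R=4B$. Let $P$ be the number of nontrivial reduced paths in $\Gamma$ of length at most $R$, and put $L=P^2+2$. By (2), there is a positive multiple $q$ of $p$ such that

$$|\varphi^qu|>LR\quad\text{for every circuit $u$ with }|u|\le LR. \tag{5}$$

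Define two continuous linear functions on currents:

$$I(\mu)=\frac12\sum_{v\text{ an illegal turn}}\langle v,\mu\rangle,\qquad G(\mu)=\frac12\sum_{v\text{ legal},\ |v|=R+1}\langle v,\mu\rangle .$$

On a circuit, $I$ counts the illegal turns and $G$ counts the legal subpaths of length $R+1$.

**Proposition 4.** *Every current $\mu$ satisfies:*

**(a)** $\;G(\mu)\le|\mu|\le G(\mu)+R\,I(\mu)$;

**(b)** $\;G(\varphi^q\mu)\ge 2G(\mu)$;

**(c)** $\;I(\varphi^q\mu)\le\left(1-\frac1L\right)I(\mu)+G(\mu)+G(\varphi^q\mu)$.

*Proof.* It suffices to consider a circuit $w$. We prove (b) with $p$ in place of $q$, and the stated form follows by iteration.

If $I(w)=0$, then no cancellation occurs in any $f^n(w)$. Thus $I(\varphi^nw)=0$ and $G(\varphi^nw)=|f^n(w)|$ for all $n\ge0$, and all three claims are clear.

Otherwise, cut $w$ at its illegal turns into $k=I(w)$ legal paths $a_1,\dots,a_k$. Write $t^+=\max(t,0)$. The paths $b_i$ of Lemma 1 are legal, so

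$$
\begin{aligned}
G(w)&=\sum_{i=1}^k(|a_i|-R)^+,\\
G(\varphi^nw)&\ge\sum_{i=1}^k(|b_i|-R)^+,\\
I(\varphi^nw)&\le\#\{1\le i\le k: b_i\text{ is nontrivial}\}.
\end{aligned} \tag{6}
$$

**(a)** This follows from the first line of (6).

**(b)** Take $n=p$. Lift $w$ to a line in $\tilde\Gamma$, cut into lifts of the $a_i$, and apply $h$. Two edges that cancel in the tightening lift to two passages over the same edge of $\tilde\Gamma$, coming from different lifted pieces.

An edge of a lift of $a_i$, other than its first $B$ and last $B$ edges, is at distance at least $B$ from every other lifted piece. By (4), its whole image survives. Hence $|b_i|\ge2(|a_i|-2B)$, that is,

$$|b_i|-R\ge2(|a_i|-R).$$

Now (6) gives $G(\varphi^pw)\ge2G(w)$.

**(c)** Take $n=q$. Call an index $i$ *exceptional* if $|a_i|>R$, or $|b_i|>R$, or $b_i$ is trivial. By (6), the number $E$ of exceptional indices in $\{1,\dots,k\}$ satisfies

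$$E\le G(w)+G(\varphi^qw)+\bigl(I(w)-I(\varphi^qw)\bigr).$$

So it suffices to prove $E\ge k/L$. We show that any $L$ consecutive integers include an exceptional index, reading indices modulo $k$. Summing over the $k$ starting positions then gives $LE\ge k$.

Suppose, after renumbering, that none of $1,\dots,L$ is exceptional. The $L-1$ pairs $(a_i,a_{i+1})$ with $1\le i<L$ take at most $P^2$ values. Hence

$$(a_i,a_{i+1})=(a_j,a_{j+1})\quad\text{for some }1\le i<j<L.$$

The path $u=a_{i+1}\cdots a_j$ is closed and cyclically reduced, because $a_j=a_i$ and $a_ia_{i+1}$ is a reduced path. So $u$ is a circuit, and $|u|\le LR$.

The paths $b_1,\dots,b_L$ are nontrivial. Lemma 1 therefore gives $x_{t+1}=\bar y_t$ for $i\le t<j$. It also gives $y_j=y_i$, since the two pairs coincide. So in the cyclic path

$$f^q(u)=(x_{i+1}b_{i+1}y_{i+1})\cdots(x_jb_jy_j),$$

each $y$ cancels the next $x$, including $y_j$ against $x_{i+1}$. What remains is $b_{i+1}\cdots b_j$. Thus $|\varphi^qu|\le LR$, contradicting (5). ∎

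## 5. Proof of the theorem

Put $\psi=\varphi^q$, and for $j\ge0$ let

$$W_j=\{[\mu]\in\mathbb P\mathrm{Curr}(F_N): G(\psi^j\mu)>0\}.$$

These sets are open, and they increase with $j$ by Proposition 4(b).

**The $W_j$ cover the complement of $[\mu_-]$.** Suppose $\mu\neq0$ and $G(\psi^j\mu)=0$ for all $j\ge0$. By (a) and (c),

$$|\psi^j\mu|\le R\,I(\psi^j\mu)\le R\left(1-\tfrac1L\right)^jI(\mu)\to0 .$$

So $\varphi^{-qj}$ stretches $\psi^j\mu$ by a factor tending to infinity, with length measured in any marked graph. By Proposition 3 for $\varphi^{-1}$, the constant sequence $[\mu]=[\varphi^{-qj}\psi^j\mu]$ converges to $[\mu_-]$. Hence $[\mu]=[\mu_-]$.

**Uniform convergence.** Let $K$ be a compact set not containing $[\mu_-]$. Then $K\subset W_j$ for some $j$. By compactness, there is a $c>0$ with $G(\psi^j\mu)\ge c|\mu|$ for all $[\mu]\in K$.

Let $A=\max_e|f(e)|$. Then $|\varphi\nu|\le A|\nu|$ for all circuits $\nu$, and hence for all currents. For $m\ge qj$, put $t=\lceil m/q\rceil$. By (a) and (b),

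$$A^q|\varphi^m\mu|\ \ge\ |\psi^t\mu|\ \ge\ G(\psi^t\mu)\ \ge\ 2^{t-j}c\,|\mu|\qquad\text{for all }[\mu]\in K. \tag{7}$$

Let $U$ be a neighborhood of $[\mu_+]$. If the conclusion failed, there would be $m_i\to\infty$ and $[\nu_i]\in K$ with $[\varphi^{m_i}\nu_i]\notin U$. But $|\varphi^{m_i}\nu_i|/|\nu_i|\to\infty$ by (7), contradicting Proposition 3. The statement for $\varphi^{-1}$ follows by symmetry.

**The fixed points are distinct.** We saw in Section 3 that $[\mu_+]$ is fixed, so $\varphi\mu_+=\lambda\mu_+$ for some $\lambda>0$. The paths $f^n(e)$ are legal, so $I(\mu_+)=0$. Then (a) gives $G(\mu_+)=1$, and (b) gives $\lambda>1$. By symmetry, $\varphi$ multiplies $\mu_-$ by a factor less than $1$. Hence $[\mu_+]\ne[\mu_-]$. ∎

**Remark.** Cover $\mathbb P\mathrm{Curr}(F_N)$ by two compact sets, one missing $[\mu_-]$ and the other missing $[\mu_+]$. Inequality (7) and its analogue for $\varphi^{-1}$ give an $m$ such that

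$$\max\bigl(|\varphi^mw|,|\varphi^{-m}w|\bigr)\ge2|w|\quad\text{for every circuit }w.$$

This is the flaring property of atoroidal iwips, first proved in [BFH].
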